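# Thin tetrahedra and the Wheeler-DeWitt equation for all compact simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Edmonds' formula for thin tetrahedra to every compact, simple, simply connected group $G$ and to its quantum groups at roots of unity. The 6j-symbols with one small label act on multiplicity spaces like the matrix elements of an element of $G$, with an error of optimal order in operator norm. The pentagon identity is therefore a quantisation of the discrete Wheeler-DeWitt equation for all these categories, at a vertex of any valence. As an application, recoupling coefficients are exponentially small where the classical equations have no solution, and obey a polynomial lower bound somewhere near each solution.

## Introduction

Ponzano and Regge [1] built a model of three-dimensional quantum gravity from the 6j-symbols of $SU(2)$, and Turaev and Viro [2] obtained a finite version from a quantum group at a root of unity. Barrett and Crane [3] found the equation of motion of the first model inside its algebra. At a trivalent vertex of the boundary, the Biedenharn-Elliott identity is a difference equation for the wavefunction. Its coefficients are the 6j-symbols of thin tetrahedra, which Edmonds' formula [4,5] approximates by rotation matrices. The identity then says that the holonomy round the vertex is trivial.

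Barrett and Crane proposed finding the corresponding asymptotics for other tensor categories. They also asked whether their interpretation could prove anything new.

For $SU(2)$ the picture has since been developed. Bonzom and Freidel [6] derived the recursion relations from a Hamiltonian, and the construction was extended to real $q$ and to higher valence [7,8]. At roots of unity, Marché and Paul [9] and Detcherry [10] found the asymptotic matrix elements of curve operators.

In higher rank, exact constraints are available from string-net models [11], and Andersen [12] studied the asymptotics of $SU(n)$ curve operators by Toeplitz methods. The closest work to ours is by Etingof and Varchenko [13]. For $q$ not a nontrivial root of unity, they used fusion operators to construct a quantisation of a Poisson groupoid built from $G$. The expansion of the fusion operator at generic large weights is also known [14]. These two results are algebraic, and do not estimate 6j-symbols as operators on Hilbert spaces.

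Such an estimate is needed because a triangle in higher rank carries a multiplicity space of unbounded dimension. Three edge labels do not determine its shape, so there is no single angle to put into a rotation matrix. Our main result, Theorem 2, shows that the thin 6j-symbols converge as operators to the algebra of functions on $G$. The third label of the triangle is given by a law of cosines, and the natural trace is exactly Haar measure. The constraint to which this applies is Theorem 1, which is elementary and in substance known.

Theorem 3 addresses the second question. Alekseev, Christandl and Fraser [15], following [16], proved that $U(n)$ 6j-symbols decay exponentially or at most polynomially according to whether a tetrahedron of Hermitian matrices exists. Their method uses Schur-Weyl duality. We prove this dichotomy for every $G$, at roots of unity as well as at $q=1$, and for recoupling coefficients with any number of factors. For $SU(n)$ and matrices of full rank, the exponent $6n$ in their lower bound becomes $(n-1)/2$.

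## The constraint equations

Let $G$ be compact, simple and simply connected, with rank $r$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$. Long roots have squared length 2. We treat two cases together.

* **Finite level $k$.** Put $S=G$ and $e(x)=\exp(2\pi ix)$. Let $\mathfrak A$ be the alcove, defined by $0\le(x,\alpha)\le1$ for all positive roots $\alpha$. A *class function* is a finite linear combination of characters.
* **Level $k=\infty$.** Let $S$ be the additive group of the Lie algebra, regarded as Hermitian operators, and put $e(x)=x$. Let $\mathfrak A$ be the closed Weyl chamber. A *class function* is an invariant polynomial. We still write the group law of $S$ as a product.

For $SU(2)$ the space $S$ is the three-sphere or Euclidean space, so finite level corresponds to a positive cosmological constant.

Each element of $S$ is $G$-conjugate to $e(x)$ for a unique $x\in\mathfrak A$. It is *regular* if $x$ is in the interior $\mathfrak A^\circ$. We abbreviate $\chi(e(x))$ to $\chi(x)$. The *length* $\delta(p,p')\in\mathfrak A$ of the edge from $p$ to $p'$ is the class of $pp'^{-1}$.

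Consider a triangle with vertices $1$, $p=u\,e(x)u^{-1}$ and $p'=u'e(y)u'^{-1}$. The elements $u,u'\in G$ are frames adapted to the two edges at $1$, and $g=u'^{-1}u$ is the transport from one to the other. The third side has length

$$z(x,y,g)=\delta\big(g\,e(x)g^{-1},\,e(y)\big).\tag1$$

For $SU(2)$ this is the spherical or Euclidean law of cosines.

Now take a vertex with $m+1$ radial edges, of lengths $x_0,\dots,x_m$. Let $g_i$ be the transport across the triangle from edge $i-1$ to edge $i$. Let $g$ be the transport across the remaining triangle, from edge $0$ to edge $m$. The triangles fit together in $S$ with these frames exactly when

$$g=g_m\cdots g_1.\tag2$$

Indeed, $g_i=u_i^{-1}u_{i-1}$ and $g=u_m^{-1}u_0$ imply (2), and conversely one can take $u_i=(g_i\cdots g_1)^{-1}$. The outer vertices $p_i=u_ie(x_i)u_i^{-1}$ then satisfy

$$\delta(p_i,p_j)=z(x_i,x_j,g_j\cdots g_{i+1}),\qquad i<j.\tag3$$

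For $SU(2)$ and $m=2$, writing each transport in Euler angles turns (2) into the alternating product of rotations considered in [3].

## Quantisation

For finite $k$, let $\mathcal C$ be the unitary modular category of $G$ at level $k$ [17,18,19], and put $\hbar=1/(k+h^\vee)$. For $k=\infty$, let $\mathcal C=\operatorname{Rep}G$ and let $\hbar$ be a free small parameter.

The simple objects, or *labels*, are the dominant weights $\lambda$ whose *position* $x_\lambda=\hbar(\lambda+\rho)$ lies in $\mathfrak A^\circ$. We write $d_\lambda$ for the quantum dimension and $\operatorname{tr}$ for the quantum trace. For simple $\lambda$, the space $\operatorname{Hom}(\lambda,X)$ has the inner product $f^*f'=\langle f,f'\rangle1_\lambda$.

A triangle with radial labels $\lambda,\mu$ and third label $a$ carries the space
$$H(\lambda,\mu;a)=\operatorname{Hom}(\lambda,a\otimes\mu).$$
Given a label $V$ and morphisms $\varphi:\tilde\lambda\to\lambda\otimes V$ and $\varphi':\tilde\mu\to\mu\otimes V$, define
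$$D(\varphi',\varphi)f=(1_a\otimes\varphi'^*)(f\otimes1_V)\varphi\ \in H(\tilde\lambda,\tilde\mu;a).$$
Its matrix elements are the 6j-symbols with labels $\lambda,\mu,a,\tilde\lambda,\tilde\mu,V$.

Fix the outer labels $a_1,\dots,a_m,b$ round a vertex, and put $X=a_1\otimes\dots\otimes a_m$. A *local wavefunction* is a family of linear maps
$$\Gamma:\bigotimes_{i=1}^mH(\lambda_{i-1},\lambda_i;a_i)\to H(\lambda_0,\lambda_m;b),$$
one for each choice of radial labels. Each $\eta:X\to b$ gives an example,
$$\Gamma_\eta(f_1,\dots,f_m)=(\eta\otimes1)f_m\cdots f_1,$$
with identity factors omitted. Up to quantum dimensions, this is the way a Turaev-Viro wavefunction depends on the star of a vertex. For $m=2$ it is a 6j-symbol.

**Theorem 1.** *For every label $V$, the functions $\Gamma_\eta$ satisfy*

$$D(\varphi_m,\varphi_0)\,\Gamma(f_1,\dots,f_m)=\sum_{\varphi_1,\dots,\varphi_{m-1}}\Gamma\big(D(\varphi_1,\varphi_0)f_1,\dots,D(\varphi_m,\varphi_{m-1})f_m\big),\tag4$$

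*where $\varphi_i$ runs over orthonormal bases of all the spaces $\operatorname{Hom}(\tilde\lambda_i,\lambda_i\otimes V)$. Conversely, if $\Gamma$ satisfies (4) for all labels $V$ that are fundamental weights, then $\Gamma=\Gamma_\eta$ for a unique $\eta$.*

*Proof.* For the first statement, insert $\sum\varphi_i\varphi_i^*=1$ between consecutive factors of $(f_m\otimes1_V)\cdots(f_1\otimes1_V)$.

For the converse, composition gives a unitary identification

$$\bigoplus_{\lambda_1,\dots,\lambda_{m-1}}\ \bigotimes_iH(\lambda_{i-1},\lambda_i;a_i)=\operatorname{Hom}(\lambda_0,X\otimes\lambda_m).\tag5$$

By semisimplicity, $\Gamma$ is composition with morphisms $\eta_\lambda:X\otimes\lambda\to b\otimes\lambda$, and these extend to a natural transformation. Equation (4) says that $\eta_{\lambda\otimes V}=\eta_\lambda\otimes1_V$. Every label is a summand of a product of fundamental labels, so induction gives $\eta_\lambda=\eta_{\mathbf 1}\otimes1_\lambda$. ∎

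For $m=2$, equation (4) is the pentagon identity. We now show that it quantises (2).

### Thin tetrahedra

Fix an orthonormal weight basis in each irreducible representation of $G$. In what follows, $V$ and $V'$ are fixed irreducible representations, $\Omega\subset\mathfrak A^\circ$ is compact, and $\hbar$ is small. Estimates are uniform for positions in $\Omega$.

**Lemma 1.** *There are morphisms $\varphi^\lambda_v:\lambda+\nu\to\lambda\otimes V$, linear in $v\in V[\nu]$, such that $\varphi_w^*\varphi_v=\langle w,v\rangle$ and $\sum_v\varphi_v\varphi_v^*=1$. They have the following property. If isometric intertwiners $t_n:V_n\to V\otimes V'$ decompose $V\otimes V'$ under $G$, then there are isometries $\tilde t_n:V_n\to V\otimes V'$ in $\mathcal C$, with orthogonal ranges, such that*

$$(\varphi^\lambda_v\otimes1)\varphi^{\lambda+\nu}_{v'}=\sum_n(1\otimes\tilde t_n)\,\varphi^\lambda_{t_n^*(v\otimes v')}+O(\hbar).\tag6$$

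The proof is given below. The lemma allows us to define
$$D^V_{wv}=D(\varphi^\mu_w,\varphi^\lambda_v)\quad\text{on}\quad\mathcal H=\bigoplus_{\lambda,\mu,a}H(\lambda,\mu;a).$$
This operator shifts $\lambda$ and $\mu$ by the weights of $v$ and $w$, and preserves $a$. We set it to zero where $\lambda$ or $\mu$ is too close to a wall for the $\varphi$'s to be defined.

A *symbol* is a finite sum $\sigma(x,y,g)=\sum s^V_{wv}(x,y)\langle w,gv\rangle$, with coefficients smooth on $\mathfrak A^\circ\times\mathfrak A^\circ$. Its quantisation is
$$Q(\sigma)=\sum D^V_{wv}\,s^V_{wv}(x_\lambda,x_\mu).$$

A vector lies *over $\Omega$* if all its components have $x_\lambda,x_\mu\in\Omega$. No condition is placed on $a$. We write $A\approx B$ if, for each $\Omega$, we have $\|(A-B)f\|\le C\hbar\|f\|$ for all $f$ over $\Omega$. Finally, define a state by
$$\tau_{\lambda\mu}(A)=\frac1{d_\lambda d_\mu}\sum_ad_a\sum_f\langle f,Af\rangle,$$
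where $f$ runs over an orthonormal basis of $H(\lambda,\mu;a)$.

**Theorem 2.** *For all symbols $\sigma,\sigma'$ and class functions $\chi$,*

$$Q(\sigma)Q(\sigma')\approx Q(\sigma\sigma'),\qquad Q(\sigma)^*\approx Q(\bar\sigma),\tag7$$

$$\chi(x_a)\approx Q\big(\chi(z(x,y,g))\big).\tag8$$

*For $x_\lambda,x_\mu\in\Omega$ and small $\hbar$, one has exactly*

$$\tau_{\lambda\mu}(Q(\sigma))=\int_G\sigma(x_\lambda,x_\mu,g)\,dg.\tag9$$

Thus $D^V$ quantises the matrix of $g$ in $V$, and (8) quantises the law of cosines (1). Replacing each $D$ in (4) by its symbol gives (2) in the representation $V$.

*Proof of Lemma 1.* Write $q^t=e^{i\pi\hbar t}$ and $\kappa(\lambda)=(\lambda,\lambda+2\rho)$. The coproduct is
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.$$
The R-matrix is $\mathcal R=\mathcal R_0\,q^{(\mathrm{wt},\mathrm{wt})}$, where $\mathcal R_0-1$ raises the weight in the first factor and lowers it in the second. For $k=\infty$ put $q=1$ and $\mathcal R=1$. We use three known results.

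(i) *Unitarity* [17,18]. Each simple module $V_\lambda$ has a positive Hermitian form $(\,,)$ with $E_i^\dagger=F_i$ and $K_i^\dagger=K_i^{-1}$. We give its highest vector $\xi_\lambda$ norm one. Adjoints in $\mathcal C$ are computed from the form $(s,\mathcal R\Theta s')$ on $V_\lambda\otimes V_\mu$, where $\Theta=q^{(\kappa(\lambda)+\kappa(\mu)-\kappa(\nu))/2}$ on a summand $V_\nu$.

(ii) *The Shapovalov determinant* [20]. For $q\neq1$ near $1$, the Shapovalov form of a Verma module is nondegenerate in heights at most $N$ unless $q^{2(\lambda+\rho,\alpha)-n(\alpha,\alpha)}=1$ for some $\alpha>0$ and $1\le n\le N$. For $q=1$, the exception is that this exponent vanishes.

(iii) *The ABRR equation* [21]. The fusion operator $J$, defined below, satisfies
$$J(1\otimes q^{2\vartheta})=\mathcal R_0^{21}(1\otimes q^{2\vartheta})J.$$
Here $\vartheta$ acts on weight $\nu$ by $(\lambda'+\rho,\nu)-\tfrac12(\nu,\nu)$, and $\lambda'$ is the highest weight of the source. For $q=1$ the equation is $[J,1\otimes\vartheta]=\sum_{\alpha>0}(e_{-\alpha}\otimes e_\alpha)J$.

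Each fixed representation deforms on its own weight-graded vector space. The generators, R-matrices and Hermitian forms are analytic in $\hbar$ and classical at $\hbar=0$. The dimensions of the intertwiner spaces are constant near $\hbar=0$, so each $t_n$ extends to an analytic family. Orthonormalising gives $\tilde t_n=t_n+O(\hbar)$.

*Singular vectors.* Choose monomials $F_b$ in the $F_i$, of weights $-\beta_b$, which form a basis of $U(\mathfrak n_-)$ up to a sufficiently large fixed height. Take $F_0=1$. For small $\hbar$, the vectors $F_b\xi_\lambda$ are a basis in these heights of both $V_\lambda$ and the Verma module.

By (ii), each $v\in V[\nu]$ determines a unique singular vector
$$s_v=\sum_bF_b\xi_\lambda\otimes v_b,\qquad v_0=v,$$
and hence a morphism $\psi_v:\lambda+\nu\to\lambda\otimes V$. All the weights $\lambda+\nu$ are labels, so $\lambda\otimes V$ is completely reducible and these morphisms exhaust it. Comparing leading coefficients gives

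$$(\psi_v\otimes1)\psi_{v'}=\psi_{J(v\otimes v')},\qquad J(v\otimes v')=\sum_bq^{-(\lambda,\beta_b)}F_bv\otimes v'_b,\tag{10}$$

where the $v'_b$ are computed at the weight $\lambda+\nu$.

*The fusion operator.* Regard $x=\hbar(\lambda+\rho)$ and $\hbar$ as independent complex variables, with $x$ near $\Omega$ and $\hbar$ small. By (ii), $J$ is holomorphic for $\hbar\ne0$.

Let $J_\beta$ be the part of $J$ which raises the second weight by $\beta\ne0$. Equation (iii) expresses
$$\big(1-e^{2\pi i(x,\beta)}+O(\hbar)\big)J_\beta,\qquad\text{or for }k=\infty\quad\big((x,\beta)+O(\hbar)\big)J_\beta,$$
as $\hbar$ times a holomorphic linear combination of the lower parts of $J$. By induction, for $x$ outside finitely many hyperplanes, $J$ is holomorphic at $\hbar=0$ and equals $1$ there. The remaining set has codimension two, so $J$ extends across it by Hartogs' theorem. Hence $J=1+O(\hbar)$ uniformly on $\Omega$.

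Apply this with $v$ the highest vector of a fixed module so large that the $F_bv$ occurring in (10) are independent. It follows that $v'_b=O(\hbar)$ for $b\ne0$, for every fixed $V'$.

*Inner products.* Let $v,w\in V[\nu]$. Since $s_w$ is singular, the functional $s\mapsto(s_w,\mathcal Rs)$ vanishes on the ranges of the $\Delta F_i$. Modulo these ranges,
$$F_i\xi\otimes u\equiv-K_i^{-1}\xi\otimes F_iu$$
for any vectors $\xi,u$. The $K_i$ have eigenvalues of modulus one, so $s_v\equiv\xi_\lambda\otimes\hat v$ with $\hat v=v+O(\hbar)$. Also $\mathcal R(\xi_\lambda\otimes\hat v)=q^{(\lambda,\nu)}\xi_\lambda\otimes\hat v$. Therefore (i) gives
$$\psi_w^*\psi_v=q^{(\kappa(\lambda)+\kappa(V)-\kappa(\lambda+\nu))/2}\,q^{(\lambda,\nu)}(w,\hat v)=q^{(\kappa(V)-\kappa(\nu))/2}(w,\hat v)=\langle w,v\rangle+O(\hbar).$$

Define $\varphi_v$ by correcting $\psi_v$ with the inverse square root of this Gram matrix. By (10), the left side of (6) is $\psi_u$ with $u=v\otimes v'+O(\hbar)$. Write $u=\sum\tilde t_nu_n$, so that $u_n=t_n^*(v\otimes v')+O(\hbar)$. Then $\psi_u=\sum(1\otimes\tilde t_n)\psi_{u_n}$, which gives (6). ∎

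*Proof of formula (7).* By definition,
$$D^{V'}_{w'v'}D^V_{wv}f=\big(1\otimes(\varphi_w\otimes1)\varphi_{w'}\big)^*(f\otimes1\otimes1)(\varphi_v\otimes1)\varphi_{v'}.$$
Substitute (6) on both sides of $f$ and use $\tilde t_n^*\tilde t_{n'}=\delta_{nn'}$. This gives
$$D^{V'}_{w'v'}D^V_{wv}\approx\sum_nD^{V_n}_{t_n^*(w\otimes w'),\,t_n^*(v\otimes v')},$$
which is the multiplication rule for matrix elements of $G$. The error is bounded in operator norm, independently of $a$ and of the multiplicities. Smooth coefficients commute with the $D$'s up to $O(\hbar)$, since each $D$ shifts positions by $O(\hbar)$. This proves the first formula.

The vectors $(f\otimes1)\varphi_v$ and the vectors $(1\otimes\varphi_w)f$ give two orthonormal bases of the spaces $\operatorname{Hom}(\tilde\lambda,a\otimes\mu\otimes V)$. The change of basis is the matrix $D=(D_{wv})$, which is therefore unitary away from the walls.

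Write $g_{wv}=\langle w,gv\rangle$. The first formula gives $\sum_uQ(\overline{g_{uw}})D_{uv}\approx\delta_{wv}$. Multiply on the right by $(D_{u'v})^*$ and sum over $v$. The result is $Q(\overline{g_{u'w}})\approx(D_{u'w})^*$, which proves the second formula. ∎

*Proof of formula (8).* An endomorphism $Y$ of $a\otimes\mu\otimes V$ has a matrix $(Y_{v'v})$ of operators on $\mathcal H$, taken in the basis $(f\otimes1)\varphi_v$. Inserting $\sum\varphi_v\varphi_v^*=1$ into $\operatorname{tr}((f'^*\otimes1)Y(f\otimes1))$ gives

$$(\operatorname{tr}_VY)f=\sum_v\frac{d_{\lambda+\mathrm{wt}\,v}}{d_\lambda}\,Y_{vv}f.\tag{11}$$

The ratios are $1+O(\hbar)$ by the Weyl dimension formula.

For finite $k$, let $M$ be the double braiding. On $\varphi_v$, with $v$ of weight $\nu$, the operator $M_{\lambda,V}$ has eigenvalue
$$q^{\kappa(\lambda+\nu)-\kappa(\lambda)-\kappa(V)}=e^{2\pi i(x_\lambda,\nu)}+O(\hbar).$$
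Take $Y=(1\otimes M_{\mu,V})^{-1}M_{a\otimes\mu,V}$. By naturality, its two factors are diagonal in the two bases above. Its matrix is therefore $D^*e(x_\mu)^{-1}D\,e(x_\lambda)+O(\hbar)$. By (7), the right side of (11) quantises
$$\chi_V\big(g^{-1}e(y)^{-1}g\,e(x)\big)=\chi_V(z(x,y,g)).$$
On the other hand, the hexagon identities show that $Y$ is $M_{a,V}$ conjugated by the braiding of $\mu$ with $V$. So $\operatorname{tr}_VY$ is a $V$-loop encircling $a$ alone. Its value is $\chi_V(x_a)$, by the formula for the S-matrix [19].

For $k=\infty$, let $t$ be the split Casimir operator. On $\varphi_v$, the operator $\hbar t_{\lambda,V}$ has eigenvalue $(x_\lambda,\nu)+O(\hbar)$. Hence
$$Y=\hbar t_{a,V}=\hbar t_{a\otimes\mu,V}-\hbar t_{\mu,V}$$
has matrix $x_\lambda-D^*x_\mu D+O(\hbar)$. Apply (11) to $Y^j$. The partial trace is a central element acting on $a$. Its eigenvalue is $\operatorname{Tr}_V(x_a^j)+O(\hbar)$, by the leading term of the Harish-Chandra isomorphism, and here $x_a$ is bounded because $H(\lambda,\mu;a)\ne0$. The functions $\operatorname{Tr}_V(x^j)$ span the invariant polynomials, so (8) follows. ∎

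*Proof of formula (9).* Only $v,w$ of weight zero can contribute to $\tau_{\lambda\mu}(D^V_{wv})$. In that case $d_\lambda\langle f,D^V_{wv}f\rangle$ is a tetrahedral network in which $a$ is opposite to $V$.

Bend $f$ into a morphism $\hat f:\lambda\otimes\mu^*\to a$. Completeness reads
$$\sum_{a,f}\frac{d_a}{d_\lambda}\,\hat f^*\hat f=1_{\lambda\otimes\mu^*}.$$
The weighted sum over $a$ and $f$ therefore removes the edge $a$. It leaves a $\lambda$-loop and a $\mu$-loop joined by a single $V$-edge, which vanishes unless $V$ is trivial. For trivial $V$ we get $\tau_{\lambda\mu}(1)=1$. These are the Haar integrals of the matrix elements. ∎

The next statement shows that the limiting joint spectrum of the thin 6j-symbols is exactly the space of classical triangles.

**Corollary.** *(a) Let $f_\hbar$ be unit vectors over $\Omega$. Along any ultrafilter with $\hbar\to0$, the numbers $\langle f_\hbar,Q(\sigma)f_\hbar\rangle$ converge to $\int\sigma\,d\omega$, for a probability measure $\omega$ on $\Omega\times\Omega\times G$.*

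*(b) For each $(x,y,g)\in\mathfrak A^\circ\times\mathfrak A^\circ\times G$, there are unit vectors $f_\hbar$ whose three labels have positions tending to $x$, $y$ and $z(x,y,g)$, and such that, for every $V$,*
$$D^V_{wv}f_\hbar=\langle w,gv\rangle f_\hbar+o(1).$$

*Proof.* (a) By (7), the limit is a positive functional on the commutative $*$-algebra of symbols. In its GNS representation, a basic matrix element has norm at most $1$, because $\|D^V_{wv}\|\le1$. A coefficient $s$ has norm at most $\max_{\Omega\times\Omega}|s|$. By Gelfand's theorem the functional is a mixture of $*$-characters. By Tannaka-Krein duality these are evaluations at points of $\Omega\times\Omega\times G$.

(b) For a finite set of representations, put
$$N(h)=\sum|h_{wv}-g_{wv}|^2,\qquad\hat N=\sum(D_{wv}-g_{wv})^*(D_{wv}-g_{wv}).$$
Since $N(g)=0$, for each $\epsilon>0$ there is a real polynomial $p$ with $\int Np(N)^2<\epsilon\int p(N)^2$. Choose labels with $x_\lambda\to x$ and $x_\mu\to y$. By (7) and (9), for small $\hbar$,
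$$\tau_{\lambda\mu}\big(\hat Np(\hat N)^2\big)<\epsilon\,\tau_{\lambda\mu}\big(p(\hat N)^2\big).$$
So for some $f'\in H(\lambda,\mu;a)$, the vector $f=p(\hat N)f'$ satisfies $\langle f,\hat Nf\rangle<\epsilon\|f\|^2$. Its radial labels lie within a bounded distance of $\lambda$ and $\mu$. A diagonal argument gives $f_\hbar$, and (8) gives the limit of $x_a$. ∎

Formulae (7) and (9) and part (a) also hold on $\mathcal H^{\otimes m}$, with $G^m$ in place of $G$ and $Q$ applied factor by factor.

### The classical limit

Let $X=a_1\otimes\dots\otimes a_m$ with $m\ge3$. For $I=(i,j)$ with $0\le i<j\le m$, put $X_I=a_{i+1}\otimes\dots\otimes a_j$. Let $\Pi_I(c)\in\operatorname{End}X$ be the projection onto the part where $X_I$ has label $c$. For a class function $\chi$, put
$$\chi(I)=\sum_c\chi(x_c)\Pi_I(c).$$

Regard the $I$ as sides and diagonals of a polygon. Let $\mathcal T$ and $\mathcal T'$ be the edge sets of two triangulations, and let $\mathcal E=\mathcal T\cup\mathcal T'$. A labelling $c$ of $\mathcal E$, with $c_{(i-1,i)}=a_i$, determines the recoupling coefficient
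$$W(c)=\prod_{I\in\mathcal T}\Pi_I(c_I)\prod_{I\in\mathcal T'}\Pi_I(c_I).$$
Its norm is that of the corresponding block of the unitary recoupling matrix. The classically allowed lengths form the set
$$\mathcal Z=\big\{(\delta(p_i,p_j))_{(i,j)\in\mathcal E}:\ p_0,\dots,p_m\in S\big\}.$$
For $m=3$ and distinct triangulations, $W$ is the 6j-symbol. Then $\mathcal Z$ consists of the possible classes of $A$, $B$, $C$, $AB$, $BC$ and $ABC$.

**Theorem 3.** *Let $\zeta\in\mathfrak A^{\mathcal E}$, possibly on the walls.*

*(a) If $\zeta\notin\mathcal Z$, there are a neighbourhood $\mathcal U$ of $\zeta$ and constants $C,\gamma>0$ such that $\|W(c)\|\le Ce^{-\gamma/\hbar}$ whenever $x_c\in\mathcal U$.*

*(b) If $\zeta\in\mathcal Z$ and $\mathcal U$ is any neighbourhood of $\zeta$, there is $\gamma>0$ such that, for every small $\hbar$, some labelling with $x_c\in\mathcal U$ has $\|W(c)\|\ge\gamma\,\hbar^{r(m-2)/2}$.*

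The proof needs two lemmas.

**Lemma 2.** *The operator $\chi(I')$ changes the label of $X_I$ by at most a constant $L$, which depends only on $G$ and $\chi$.*

*Proof.* If the intervals are nested or disjoint, the label is preserved. Otherwise, let $Z$ be the part of $X_{I'}$ outside $X_I$, say on its right.

For finite $k$, the operator $\chi_U(I')$ is a $U$-loop round $X_{I'}$. Cutting the loop between $X_I$ and $Z$ factors it through morphisms $Z\to U\otimes U^*\otimes Z$ and $X_I\otimes U\otimes U^*\to X_I$. The new label therefore occurs in the product of the old one with $U\otimes U^*$.

For $k=\infty$, the operator is a central element of the enveloping algebra, of bounded degree. Its coproduct acts on $X_I$ by tensor operators from a fixed finite-dimensional representation, with the same conclusion. ∎

From now on, $\chi$ runs over the fundamental characters, or over basic invariant polynomials when $k=\infty$. These separate the points of $\mathfrak A$. Put
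$$\hat N=\sum_{I\in\mathcal E}\sum_\chi|\chi(I)-\chi(\zeta_I)|^2.$$

**Lemma 3.** *Suppose that, along some sequence $\hbar\to0$, there are labels and unit vectors $\Phi\in\operatorname{Hom}(c,X)$ with $\langle\Phi,\hat N\Phi\rangle\to0$. Then $\zeta\in\mathcal Z$. Conversely, if $\zeta\in\mathcal Z$, such vectors exist for all small $\hbar$.*

*Proof.* We join the polygon to a new vertex, by radial edges with labels $\mu_0,\dots,\mu_m$. By (5), this embeds $\operatorname{Hom}(\mu_0,X\otimes\mu_m)$ in $\mathcal H^{\otimes m}$.

Apply Theorem 1 to the triangles $i+1,\dots,j$. It shows that $\Gamma_\eta$ intertwines the quantisation of a symbol evaluated at $g_j\cdots g_{i+1}$ with its quantisation on a single triangle. As $\eta$ runs over a decomposition of $X_I$ into simple objects, the maps $\Gamma_\eta$ together form a unitary. Hence (8) gives, on the embedded space,

$$\chi(I)\approx Q\big(\chi(z(x_i,x_j,g_j\cdots g_{i+1}))\big),\qquad I=(i,j).\tag{12}$$

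Suppose first that $\zeta\in\mathcal Z$, with vertices $p_i$. After a common right translation, all the $p_i$ are regular. Write $p_i=u_ie(x_i)u_i^{-1}$, and choose labels with $x_{\mu_i}\to x_i$. By (7), (9) and (12), the moments of $\hat N$ in the state $\bigotimes_i\tau_{\mu_{i-1}\mu_i}$ converge to the Haar moments of
$$N=\sum_{I,\chi}\big|\chi(z(x_i,x_j,g_j\cdots g_{i+1}))-\chi(\zeta_I)\big|^2.$$
By (3), $N$ vanishes at $g_i=u_i^{-1}u_{i-1}$. As in part (b) of the Corollary, for suitable labels $a_i$ the least eigenvalue of $\hat N$ tends to zero. Since $\hat N\in\operatorname{End}X$, there is a corresponding eigenvector in some $\operatorname{Hom}(c,X)$.

Now suppose that the vectors $\Phi$ are given. For a unit vector $t\in\operatorname{Hom}(\mu_0,c\otimes\mu_m)$, the vector $\Xi=(\Phi\otimes1)t$ has the same expectation of $\hat N$ as $\Phi$. We need to keep its radial labels away from the walls. For $k=\infty$ it suffices to fix $x_{\mu_m}$ far enough inside the chamber, because the $x_{a_i}$ are bounded.

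For finite $k$, choose $\mu_m=\mu$ at random, with probability $\pi(\mu)$ proportional to $d_\mu^2$. Then choose $t$ from orthonormal bases, with probability $d_{\mu_0}/(d_cd_\mu)$. Taking the partial trace over $\mu$ shows that the radial label $\mu_i$ has distribution
$$\sum_\mu\pi(\mu)\sum_b\langle\Phi,\Pi_{(i,m)}(b)\Phi\rangle\,N_{b\mu}^{\mu_i}\,\frac{d_{\mu_i}}{d_bd_\mu}=\pi(\mu_i).$$
Here $N_{b\mu}^{\mu_i}$ are the fusion multiplicities, and we used $\sum_\mu N^{\mu_i}_{b\mu}d_\mu=d_bd_{\mu_i}$.

In the position variable, $\pi$ converges to the measure with density proportional to $\prod_{\alpha>0}\sin^2\pi(x,\alpha)$, which gives no mass to the walls. So there is a fixed smooth function $s$ of the radial positions, compactly supported in $(\mathfrak A^\circ)^{m+1}$, with $\|s\Xi\|^2\ge\frac12$ for some choice of $\Xi$. Lemma 2, applied to $X\otimes\mu_m$, gives $[\chi(I),s]=O(\hbar)$. Thus $s\Xi$ also has expectation of $\hat N$ tending to zero.

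In both cases we can now apply part (a) of the Corollary. By (7) and (12), the function $N$ has integral zero against the limit measure. At a point of its support, $z(x_i,x_j,g_j\cdots g_{i+1})=\zeta_I$ for all $I\in\mathcal E$. By (3), $\zeta\in\mathcal Z$. ∎

*Proof of Theorem 3(a).* We use an Agmon-type argument. Work in $\operatorname{Hom}(c_{(0,m)},X)$, graded by the labels $\ell$ of the diagonals of $\mathcal T$. Let $A$ run over the operators $\chi(I)-\chi(x_{c_I})$ with $I\in\mathcal T'$.

There is an $\epsilon>0$ with the following property. If $\hbar<\epsilon$ and $|x_c-\zeta|\le\epsilon$, and $\Phi$ is supported where $x_\ell$ is within $2\epsilon$ of $\zeta$, then
$$\sum_A\|A\Phi\|^2\ge\epsilon\|\Phi\|^2.$$
Otherwise, letting $\epsilon\to0$ would produce vectors contradicting Lemma 3.

Let $\Psi$ be a unit vector in the range of $\prod_{I\in\mathcal T'}\Pi_I(c_I)$, so that $A\Psi=0$. Let $\Psi_t$ be its part with $|\ell-c|\le t$, in the maximum norm over the diagonals. By Lemma 2, $A\Psi_t$ is supported in $|\ell-c|\le t+L$. In that region it equals $-A(\Psi_{t+2L}-\Psi_t)$. The $A$'s are uniformly bounded, so for $t\le\epsilon/\hbar$,
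$$\epsilon\|\Psi_t\|^2\le C_0\big(\|\Psi_{t+2L}\|^2-\|\Psi_t\|^2\big).$$
Iterating gives
$$\|\Psi_0\|^2\le\Big(\frac{C_0}{C_0+\epsilon}\Big)^{\lfloor\epsilon/2L\hbar\rfloor}.$$
Since $\|W(c)\|$ is the supremum of $\|\Psi_0\|$, this proves (a). ∎

*Proof of Theorem 3(b).* We may assume that $\mathcal U$ is a product of small balls. Take $\Phi$ from Lemma 3. Its side labels have positions tending to those prescribed by $\zeta$. Write $\Phi=\sum\Phi_\ell$ in the grading above.

Let $\hat N'$ be the part of $\hat N$ coming from $\mathcal T'$, and let $\Pi'$ project onto the $\mathcal T'$-labels allowed by $\mathcal U$. There are constants $0<h<\Lambda$ with $h(1-\Pi')\le\hat N'\le\Lambda$.

Put $B=(1-\hat N'/\Lambda)^n$. For fixed $n$, we have $\|B\Phi\|\to1$. By Lemma 2, each graded component of $B\Phi$ receives contributions from at most $n_0=O(n^{r(m-2)})$ of the $\Phi_\ell$. The Cauchy-Schwarz inequality gives
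$$\|B\Phi\|^2\le n_0\sum_\ell\|B\Phi_\ell\|^2\le n_0\Big(\sum_\ell\|\Pi'\Phi_\ell\|^2+(1-h/\Lambda)^{2n}\Big).$$
Fix $n$ so large that $n_0(1-h/\Lambda)^{2n}\le\frac14$. The $\ell$ not allowed by $\mathcal U$ have total weight $o(1)$. Hence, for small $\hbar$, some allowed $\ell$ has $\Phi_\ell\ne0$ and
$$\|\Pi'\Phi_\ell\|^2\ge\frac{\|\Phi_\ell\|^2}{2n_0}.$$
Finally, $\Pi'$ is a sum of $O(\hbar^{-r(m-2)})$ orthogonal projections, one for each allowed labelling of the diagonals of $\mathcal T'$. One of them gives the required bound. ∎

### Remarks

For $SU(2)$ the triangle spaces have dimension at most one, and $D^V_{wv}$ is a shift multiplied by a unitary 6j-symbol. The function $|g_{wv}|^2=d^V_{wv}(\theta)^2$ is a polynomial in $\cos\theta$. So (7) and (8) show that the squared modulus of this 6j-symbol is $d^V_{wv}(\theta)^2+O(\hbar)$, where $\theta$ is the Euclidean or spherical angle of the triangle. This is Edmonds' formula up to phase, and with $m=2$ equation (4) is the equation of [3] up to normalisation.

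The order $\hbar$ in (7) cannot be improved. The commutator of $x_\lambda$ with $D^V_{wv}$ is exactly $\hbar\,(\mathrm{wt}\,v)D^V_{wv}$, which is the canonical relation between lengths and dihedral angles. For the $SU(2)$ 6j-symbol, the power $\hbar^{1/2}$ in Theorem 3(b) is the size given by the Ponzano-Regge formula and its spherical analogue for nondegenerate tetrahedra [1,22].

Theorem 2 keeps $V$ fixed and the two radial labels away from the walls, although the third label is unrestricted. Theorem 3 has no restriction at the walls, but it determines neither the exponential rate nor the oscillating phase. The four-dimensional problem raised in [3] is not treated here.
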